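\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\newtheorem{nota}{Notation}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\def\RR{\mathbb{R}}

\title{A necessary and sufficient condition for the oscillation of indefinite Emden--Fowler equations with applications to integral averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the coefficients for which the equation
\begin{equation*}
x''+a(t)|x|^{\gamma}\sgn x=0,\qquad \gamma>0,\quad\gamma\neq1,
\end{equation*}
is oscillatory. The function $a$ is only assumed to be continuous, and it may change sign in an arbitrary way. Unless an averaged form of the Atkinson--Belohorec integral tends to $-\infty$, the answer reduces to an explicit integral test. We also show that, for $\gamma>1$, Kamenev's criterion of order $m$ is valid exactly when $m\geq\gamma$.
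\end{abstract}

\bigskip
{\small\noindent{\em MSC 2020 Classification}: 34C10, 34C15, 34C29}

\section{Introduction and main results}

A classical problem on the Emden--Fowler equation
\begin{equation}\label{EF}
x''+a(t)|x|^{\gamma}\sgn x=0,
\end{equation}
where $\gamma>0$, $\gamma\ne1$ and $a\in C([1,\infty);\RR)$, is to decide from the coefficient whether it is \emph{oscillatory}. This means that every solution defined on a half-line has arbitrarily large zeros or, equivalently, that no solution is eventually positive. The equation comes from the theory of gaseous stars and also governs radial solutions of semilinear elliptic equations (see the survey \cite{W75}).

For $a\geq0$ the problem was solved by Atkinson \cite{A} when $\gamma>1$ and by Belohorec \cite{Be61} when $\gamma<1$: equation \eqref{EF} is oscillatory if and only if
\begin{equation}\label{AB}
\int_1^\infty t^{\theta}a(t)\,dt=+\infty,\qquad\theta:=\min\{1,\gamma\}.
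\end{equation}
If $a$ changes sign, positive solutions are no longer concave or monotone. Condition \eqref{AB} remains sufficient \cite{Ki,Be69}, but it is not necessary. For instance, Butler \cite{B76} proved oscillation for non-trivial periodic coefficients of mean zero.

Many further sufficient conditions have been obtained by integrating $a$ against weights; see \cite{Ka71,B80,Ku,KW82,KW83,W86,W93}. The standard examples are the means
\begin{equation*}
A_m(T):=\int_1^T\Bigl(1-\frac tT\Bigr)^m a(t)\,dt .
\end{equation*}
Much less is known in the converse direction. For $\gamma>1$, Butler \cite{B75} found a necessary and sufficient condition when $Q(t)=\int_t^\infty a$ converges and obeys one-sided restrictions. If $Q\geq0$, it reads $\int^\infty\bigl(Q(t)+\int_t^\infty Q^2\bigr)dt=+\infty$. Naito \cite{N84,N94} studied the existence of solutions with prescribed asymptotics when $\int^\infty a$ converges in the ordinary or in an averaged sense. To our knowledge, the problem of replacing \eqref{AB} by a necessary and sufficient condition valid for an arbitrary coefficient has remained open in both ranges of $\gamma$.

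To state our answer, put
\begin{equation*}
\eps:=\sgn(\gamma-1),\qquad\kappa:=\frac{\gamma}{|\gamma-1|}.
\end{equation*}
We call a pair $(\varphi,h)$ of non-negative absolutely continuous functions on $[r,\infty)$ \emph{admissible} if both vanish for large $t$, $h$ is non-increasing, and
\begin{equation}\label{adm}
(\varphi'-\eps h)^2\leq4\kappa\,\varphi\,|h'|\qquad\text{a.e.}
\end{equation}
Unless otherwise stated, $r=1$. This class depends on $\gamma$ but not on $a$.

\begin{The}\label{teo1}
Equation \eqref{EF} is oscillatory if and only if
\begin{equation}\label{crit}
\sup\Bigl\{\int_1^\infty a\varphi\,dt:\ (\varphi,h)\text{ admissible},\ \varphi(1)+h(1)\leq1\Bigr\}=+\infty.
\end{equation}
\end{The}

Thus the method of weighted averages is complete: whenever \eqref{EF} is oscillatory, this is detected by linear averages of $a$ with weights satisfying \eqref{adm}.

For a large class of coefficients the supremum can be replaced by a single integral. Define
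\begin{equation*}
M(t):=\begin{cases}
\displaystyle\frac1t\int_1^t(t-s)s^{\gamma}a(s)\,ds,&\text{if }\gamma<1,\\[3mm]
\displaystyle\ell\,t-\int_1^t(t-s)a(s)\,ds,&\text{if }\gamma>1,
\end{cases}
\qquad\ell:=\limsup_{T\to\infty}A_{2\gamma}(T),
\end{equation*}
with $M\equiv\pm\infty$ if $\gamma>1$ and $\ell=\pm\infty$. The function $M$ is an averaged form of the integral in \eqref{AB}. For $\gamma<1$ it is the average used in \cite{Ku,KW83}. For $\gamma>1$ it equals $\int_1^\infty\min\{s,t\}a(s)\,ds$ whenever $\int^\infty a$ converges.

\begin{The}\label{teo2}
Assume that $\limsup_{t\to\infty}M(t)>-\infty$. Then \eqref{EF} is oscillatory if and only if
\begin{equation}\label{expl}
\limsup_{t\to\infty}M(t)=+\infty\qquad\text{or}\qquad\int_1^\infty\frac{t\,M'(t)^2}{1+|M(t)|}\,dt=+\infty.
\end{equation}
\end{The}

Theorem \ref{teo2} shows that two mechanisms are responsible for oscillation:
\begin{itemize}
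\item $a$ is large and positive on average (the only mechanism when $a\geq0$);
\item the fluctuations of $a$ have infinite energy, in the sense of the integral in \eqref{expl}.
\end{itemize}
Neither a sign condition nor a lower bound on $M$ is required.

We give two applications of Theorem \ref{teo1}. The condition
\begin{equation}\label{Kam}
\limsup_{T\to\infty}A_m(T)=+\infty
\end{equation}
was shown by Kamenev to imply oscillation if $\gamma<1$ and $m=1$ \cite{Ka71}, and for the linear equation if $m>1$ \cite{Ka78}. The superlinear versions in \cite{W86,XX} assume in addition that $\liminf_{T\to\infty}\int_1^Ta>-\infty$ (see also \cite{W93,N94} for related results on these means). We determine exactly when such an extra hypothesis can be dropped.

\begin{Cor}\label{cor1}
Let $\gamma>1$ and $m>0$. If $m\geq\gamma$, then \eqref{Kam} implies that \eqref{EF} is oscillatory. If $m<\gamma$, there is a smooth coefficient satisfying \eqref{Kam} for which \eqref{EF} has a positive solution on $[1,\infty)$.
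\end{Cor}

The second application concerns the case excluded from Theorem \ref{teo2}, where a negative drift competes with the fluctuations. We do not obtain a closed formula for all such coefficients, but Theorem \ref{teo1} still applies and yields exact thresholds. For $\mu=0$ the next result covers the classical test family studied in \cite{B80,KW82}.

\begin{Cor}\label{cor2}
Let $\lambda>-\theta$, $\mu\in\RR$ and $a(t)=t^\lambda\cos t-\mu t^{\lambda-1}$. Then \eqref{EF} is oscillatory if and only if
\begin{equation*}
\mu<\mu_*:=\frac{\sqrt{2\gamma(\lambda+1)(\lambda+\gamma)}}{|\gamma-1|}.
\end{equation*}
\end{Cor}

\begin{Exa}
The equation
\begin{equation*}
x''+\Bigl(\cos t-\frac\mu t\Bigr)x^3=0
\end{equation*}
is oscillatory if and only if $\mu<3/\sqrt2$. Notice that $\int_1^Ta\to-\infty$ for every $\mu>0$.
\end{Exa}

In Section \ref{sec2} we replace \eqref{EF} by a differential inequality for a concave operator. Section \ref{sec3} contains the main step (Lemma \ref{dual}), where this inequality is solved by extending a positive functional. Section \ref{sec4} gives the estimates behind Theorem \ref{teo2}, and the results above are proved in Section \ref{sec5}. In Section \ref{sec6} we derive some structural consequences and show that Butler's theorem on periodic coefficients fails for almost periodic ones. The two computations needed for Corollary \ref{cor2} are postponed to Section \ref{sec7}.

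The following notation will be used in all sections.

\begin{nota}
For $w>0$ we write
\begin{equation*}
N[w]:=\eps w''-\kappa\frac{w'^2}{w}.
\end{equation*}
The norm of $L^1(1,\infty)$ is $\|\cdot\|_1$, and $b_+:=\max\{b,0\}$. For $F\geq0$ we define
\begin{align*}
\LL v&:=tv'',&K[F](t)&:=\int_1^\infty\min\{1,t/s\}F(s)\,ds,&&\text{if }\gamma>1,\\
\LL v&:=-(tv)'',&K[F](t)&:=\int_1^t(1-s/t)F(s)\,ds,&&\text{if }\gamma<1.
\end{align*}
\end{nota}

\section{From the equation to an equivalent concave inequality}\label{sec2}

To a positive function $x$ we associate
\begin{equation}\label{chg}
w:=\frac{x^{1-\gamma}}{|1-\gamma|},\qquad\text{so that}\qquad w'=-\eps\frac{x'}{x^\gamma},\qquad N[w]=-\frac{x''}{x^\gamma}.
\end{equation}
Hence positive solutions of \eqref{EF} correspond to positive solutions of $N[w]=a$. This substitution is classical in oscillation theory, and it is applied to indefinite elliptic problems in \cite{GV}. In terms of $\rho=\sqrt w$ the operator is quadratic,
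\begin{equation}\label{quad}
N[\rho^2]=\eps(\rho^2)''-4\kappa\rho'^2,
\end{equation}
a form used by Godoy and Zamora \cite{GZ} for periodic problems with negative exponents. What matters here is that $N$ is positively homogeneous and, by the Cauchy--Schwarz inequality, superadditive:
\begin{equation}\label{conc}
N[cw]=cN[w]\quad(c>0),\qquad N[w_1+w_2]\geq N[w_1]+N[w_2].
\end{equation}

An \emph{upper function} on $[r,\infty)$ is a positive locally Lipschitz function $w$ such that $w'$ has locally bounded variation on $[r,\infty)$ and $N[w]\geq a$ in the sense of measures on $(r,\infty)$.

\begin{Pro}\label{prop1}
The following statements are equivalent:
\begin{description}
\item[(i)] equation \eqref{EF} is not oscillatory;
\item[(ii)] there is an upper function on $[r,\infty)$ for some $r\geq1$;
\item[(iii)] equation \eqref{EF} has a solution which is positive on $[1,\infty)$.
\end{description}
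\end{Pro}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii). We claim that an upper function $\bar w$ on $[r,\infty)$ yields a positive solution on the same interval.

Let $\gamma>1$, and let $\bar x$ correspond to $\bar w$ by \eqref{chg}. The product rule applied to $\bar x'=-\bar x^\gamma\bar w'$ gives $\bar x''=-\bar x^\gamma N[\bar w]\leq-a\bar x^\gamma$ as measures. Fix $T>r$ and choose $L>0$ so that $x\mapsto a(t)x^\gamma+Lx$ is non-decreasing on $[0,\max_{[r,T]}\bar x]$ for all $t\in[r,T]$. Starting from $x_0=0$, solve
\begin{equation*}
-x_{j+1}''+Lx_{j+1}=ax_j^\gamma+Lx_j,\qquad x_{j+1}(r)=\bar x(r),\quad x_{j+1}(T)=\bar x(T).
\end{equation*}
The maximum principle gives $0\leq x_j\leq x_{j+1}\leq\bar x$. The limit $x_T$ solves \eqref{EF} on $[r,T]$, with $0\le x_T\le\bar x$ and $x_T(r)=\bar x(r)$. On each compact interval, $x_T$ and $x_T''$ are bounded independently of large $T$. Along a sequence $T\to\infty$ we therefore obtain a solution $x\geq0$ on $[r,\infty)$ with $x(r)>0$. A zero of $x$ would be double, which is excluded by uniqueness for the Cauchy problem.

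Let $\gamma<1$. Take the solution of $N[w]=a$ with $w(r)>\bar w(r)$ and $w'(r)>\bar w'(r+)$, and put $d:=w'-\bar w'$. As long as $w>\bar w$,
\begin{equation*}
d'\geq\kappa\Bigl(\frac{\bar w'^2}{\bar w}-\frac{w'^2}{w}\Bigr)\geq-\kappa\,\frac{w'+\bar w'}{w}\,d
\end{equation*}
as measures. Hence $d\exp\bigl(\kappa\int_r^t(w'+\bar w')/w\bigr)$ is non-decreasing, so $d>0$ and $w-\bar w$ increases. It follows that $w>\bar w$ on the whole interval of existence. The corresponding solution $x$ of \eqref{EF} stays away from zero on bounded intervals, and it cannot blow up because $\gamma<1$. Thus it exists and is positive on $[r,\infty)$. The claim is proved.

Now assume (ii). By the claim, there is a positive function $w_1\in C^2([1,\infty))$ with $N[w_1]=a$ on $[r+1,\infty)$. Let $w_2$ correspond to $x=\sqrt t$, so that $N[w_2]>0$. By \eqref{conc}, $w_1+cw_2$ is an upper function on $[1,\infty)$ for large $c$. A second application of the claim gives (iii).
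\end{proof}

The role of admissible pairs is explained by the next identity.

\begin{Lem}\label{basic}
Let $w>0$ solve $N[w]=a$ on $[r,\infty)$, and let $(\varphi,h)$ be admissible on $[r,\infty)$. Then
\begin{equation}\label{id}
\int_r^\infty a\varphi\,dt+\int_r^\infty E\,dt=h(r)w(r)-\eps\varphi(r)w'(r),
\end{equation}
where
\begin{equation*}
E:=|h'|w+\eps(\varphi'-\eps h)w'+\kappa\varphi\frac{w'^2}{w}\geq0\qquad\text{a.e.}
\end{equation*}
\end{Lem}

\begin{proof}
Since $\eps w''=a+\kappa w'^2/w$, we have $(hw-\eps\varphi w')'=-a\varphi-E$, and \eqref{id} follows by integration. Moreover, $wE$ is a quadratic form in $(w,w')$, which is non-negative by \eqref{adm}.
\end{proof}

\begin{Rem}\label{rem1}
For $T>1$ and $m>1$ consider
\begin{equation}\label{pair}
\varphi(t)=(1-t/T)_+^m,\qquad h=-\varphi'.
\end{equation}
On $[1,T)$ we have $\varphi'^2=\frac m{m-1}\varphi|h'|$. The function $\varphi'-\eps h$ equals $0$ if $\gamma<1$, and $2\varphi'$ if $\gamma>1$. In the latter case
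\begin{equation}\label{gap}
\kappa-\frac m{m-1}=\frac{m-\gamma}{(\gamma-1)(m-1)}.
\end{equation}
Therefore \eqref{pair} is admissible if $m\geq\gamma$, and \eqref{adm} is strict on $[1,T)$ if $m>\gamma$. Translations in $t$ and multiplication by positive constants preserve \eqref{adm}.
\end{Rem}

\section{Construction of upper functions by duality}\label{sec3}

We now prove a converse of Lemma \ref{basic}. For non-negative coefficients, a duality between supersolutions and test functions goes back to Baras and Pierre \cite{BP}, and it rests on the convexity of $x\mapsto ax^\gamma$ for $\gamma>1$. That convexity is not available here. Instead, we read \eqref{adm} as the positivity of a $2\times2$ matrix which depends linearly on $(\varphi,h)$.

We use the extension theorem of M. Riesz (see \cite[\S2.6]{Ak}) in the following form. \emph{Let $X$ be a real vector space, $X_+$ a convex cone and $V$ a subspace with $X=V+X_+$. Then every linear functional on $V$ which is non-negative on $V\cap X_+$ has a linear extension to $X$ which is non-negative on $X_+$.}

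\begin{Lem}\label{dual}
Assume that there is $C\geq0$ such that
\begin{equation}\label{bound}
\int_1^\infty a\varphi\,dt\leq C\bigl(\varphi(1)+h(1)\bigr)
\end{equation}
for every admissible pair. Then there is an upper function on $[2,\infty)$.
\end{Lem}

\begin{proof}
Let $X$ be the space of continuous compactly supported maps from $[1,\infty)$ to the symmetric $2\times2$ matrices. Let $X_+$ be the cone of those which are positive semidefinite at every point. For compactly supported $\varphi,h\in C^1([1,\infty))$, not necessarily zero at $t=1$, put
\begin{equation*}
S(\varphi,h):=\begin{pmatrix}-h'&\frac12(\eps\varphi'-h)\\[1mm]\frac12(\eps\varphi'-h)&\kappa\varphi\end{pmatrix}.
\end{equation*}
The map $S$ is linear and injective, and $S(\varphi,h)\in X_+$ exactly when $(\varphi,h)$ is admissible. On the range $V$ of $S$ we may thus define
\begin{equation*}
\Lambda\bigl(S(\varphi,h)\bigr):=C\bigl(\varphi(1)+h(1)\bigr)-\int_1^\infty a\varphi\,dt.
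\end{equation*}
By \eqref{bound}, $\Lambda\geq0$ on $V\cap X_+$.

Let $Y\in X$, and take the pair \eqref{pair} with $m>\max\{2,\gamma\}$ and $T$ beyond the support of $Y$. This pair is of class $C^1$, and by Remark \ref{rem1} its matrix $S$ is positive definite on $[1,T)$. Hence $Y+cS\in X_+$ for large $c$. This shows that $X=V+X_+$, so $\Lambda$ extends to a linear functional on $X$ which is non-negative on $X_+$.

For each $\xi\in\RR^2$, the functional $f\mapsto\Lambda(f\,\xi\xi^{\top})$ is positive on $C_c([1,\infty))$, so it is given by a non-negative Radon measure. By polarization there are real Radon measures $\nu_0,\nu_1,\nu_2$ such that
\begin{gather}
\notag\Lambda(Y)=\int Y_{11}\,d\nu_0+2\int Y_{12}\,d\nu_1+\int Y_{22}\,d\nu_2,\\
\label{pos}\xi_1^2\nu_0+2\xi_1\xi_2\nu_1+\xi_2^2\nu_2\geq0\qquad\text{for all }\xi\in\RR^2.
\end{gather}
Taking $Y=S(\varphi,h)$ with $\varphi,h\in C_c^\infty((1,\infty))$, we get
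\begin{equation*}
-\int a\varphi\,dt=-\int h'\,d\nu_0+\int(\eps\varphi'-h)\,d\nu_1+\kappa\int\varphi\,d\nu_2.
\end{equation*}
In the sense of distributions on $(1,\infty)$, this says
\begin{equation*}
\nu_0'=\nu_1,\qquad\eps\nu_1'=a+\kappa\nu_2.
\end{equation*}
Consequently $\nu_0=u\,dt$ and $\nu_1=u'dt$ on $(1,\infty)$, where $u\geq0$ is locally Lipschitz, $u'$ has locally bounded variation, and $\eps u''=a+\kappa\nu_2$.

Let $e$ be the density of the absolutely continuous part of $\nu_2\geq0$. Using \eqref{pos} for rational $\xi$, we find that $u'^2\leq ue$ a.e. Hence
\begin{equation*}
\nu_2\geq e\,dt\geq\frac{u'^2}{1+u}\,dt,
\end{equation*}
and $w:=1+u$ satisfies $N[w]\geq a$.
\end{proof}

\section{A priori bounds on positive solutions}\label{sec4}

This section relates the size of a positive solution to the function $M$. If $w=t^{1-\theta}v$, a direct computation gives, in both ranges of $\gamma$,
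\begin{equation}\label{vid}
t^\theta N[w]=\LL v-\kappa\frac{tv'^2}{v},\qquad\LL M=-t^\theta a,
\end{equation}
the second identity holding whenever $M$ is finite. For $\gamma<1$ the first one uses $\kappa(1-\gamma)=\gamma$.

We shall also compare means of different orders. For $m>n>0$, Fubini's theorem gives
\begin{equation*}
A_m(T)=\frac1{B(m-n,n+1)}\int_{1/T}^1(1-\tau)^{m-n-1}\tau^nA_n(\tau T)\,d\tau,
\end{equation*}
where $B$ is Euler's beta function. Therefore, as $T\to\infty$,
\begin{equation}\label{means}
\liminf A_n\leq\liminf A_m\leq\limsup A_m\leq\limsup A_n.
\end{equation}

\begin{Lem}\label{kernel}
Let $0\leq F\in L^1(1,\infty)$. Then $\LL K[F]=-F$, the derivative $K[F]'$ is non-negative and depends monotonically on $F$, and
\begin{equation*}
0\leq K[F]\leq\|F\|_1,\qquad\int_1^\infty t\,\bigl(K[F]'\bigr)^2dt\leq\|F\|_1^2.
\end{equation*}
\end{Lem}

\begin{proof}
The kernel of $K$ takes values in $[0,1]$. We have $K[F]'(t)=\int_t^\infty s^{-1}F(s)\,ds$ if $\gamma>1$, and $K[F]'(t)=t^{-2}\int_1^tsF(s)\,ds$ if $\gamma<1$. These formulas give the first assertions and show that $tK[F]'\leq\|F\|_1$. Since $\int_1^\infty K[F]'dt\leq\|F\|_1$, the last inequality follows.
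\end{proof}

\begin{Lem}\label{energy}
Assume that $\limsup_{t\to\infty}M(t)>-\infty$, and let $w=t^{1-\theta}v$ be a positive solution of $N[w]=a$ on $[1,\infty)$. Then $M$ is finite, the function $G:=tv'^2/v$ belongs to $L^1(1,\infty)$, and there are constants $c,d$ such that
\begin{equation}\label{rep}
M=c+\frac dt-v-\kappa K[G].
\end{equation}
\end{Lem}

\begin{proof}
If $\gamma<1$, then \eqref{vid} gives $\LL(v+M+\kappa K[G])=0$, which is \eqref{rep}.

Let $\gamma>1$, so that $v=w$ and $\ell>-\infty$. Put $g:=w'^2/w$, and apply Lemma \ref{basic} to the pair \eqref{pair} with $m=2\gamma$. For this pair
\begin{equation*}
E=\varphi''w+2\varphi'w'+\kappa\varphi g\geq\delta\varphi g,
\end{equation*}
where $\delta>0$ is the number in \eqref{gap}. Hence
\begin{equation*}
A_{2\gamma}(T)+\delta\int_1^T(1-t/T)^{2\gamma}g\,dt\leq2\gamma w(1)+|w'(1)|\qquad\text{for }T>1.
\end{equation*}
It follows that $\ell<+\infty$ and, by monotone convergence, that $\|g\|_1<\infty$. Thus $(\sqrt w)'\in L^2(1,\infty)$, which implies $w(t)=o(t)$. Integrating $w''=a+\kappa g$ twice, we obtain
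\begin{equation}\label{twice}
tA_1(t)=w(t)-w(1)-w'(1)(t-1)-\kappa\int_1^t(t-s)g(s)\,ds.
\end{equation}
So $A_1(t)\to-w'(1)-\kappa\|g\|_1$, and this limit equals $\ell$ by \eqref{means}. Inserting this value and \eqref{twice} in $M(t)=\ell t-tA_1(t)$ gives
\begin{equation*}
M(t)=w(1)-w'(1)-w(t)-\kappa\int_1^\infty\min\{s,t\}g(s)\,ds,
\end{equation*}
which is \eqref{rep} with $d=0$.

In both cases $K[G](t)$ increases to $\int_1^\infty G$ as $t\to\infty$. Since $v>0$ and $\limsup M>-\infty$, identity \eqref{rep} forces this integral to be finite.
\end{proof}

\section{Proof of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{teo1}]
Suppose that \eqref{EF} is not oscillatory. By Proposition \ref{prop1}, the equation $N[w]=a$ has a positive solution on $[1,\infty)$. By Lemma \ref{basic}, the supremum in \eqref{crit} is at most $w(1)+|w'(1)|$.

Conversely, suppose that the supremum is a finite number $C$. Admissibility is preserved by positive multiples, so \eqref{bound} holds. Lemma \ref{dual} provides an upper function, and \eqref{EF} is not oscillatory by Proposition \ref{prop1}.
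\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Suppose that \eqref{EF} is not oscillatory. By Proposition \ref{prop1} and Lemma \ref{energy}, \eqref{rep} holds with $G\in L^1$. As $K[G]$ is bounded, $M$ is bounded above and $v\leq C(1+|M|)$ for some constant $C$. Differentiating \eqref{rep}, we find
\begin{equation*}
\frac{tM'^2}{1+|M|}\leq3\Bigl(\frac{d^2}{t^3}+CG+\kappa^2t\bigl(K[G]'\bigr)^2\Bigr).
\end{equation*}
The right-hand side is integrable by Lemma \ref{kernel}. Hence both conditions in \eqref{expl} fail.

Conversely, suppose that both conditions fail. Then $M$ is finite and bounded above, and
\begin{equation*}
F_0:=\frac{2\kappa\,tM'^2}{1+|M|}\in L^1(1,\infty).
\end{equation*}
Choose $\delta>0$ with $4\delta\|F_0\|_1\leq1$, and define $F_{j+1}:=F_0+\delta t(K[F_j]')^2$. By Lemma \ref{kernel} and induction, this sequence is non-decreasing and $\|F_j\|_1\leq2\|F_0\|_1$. By monotone convergence, its limit $F\in L^1$ satisfies
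\begin{equation*}
F=F_0+\delta t\bigl(K[F]'\bigr)^2.
\end{equation*}
Put $v:=C-M-K[F]$. Since $M$ is bounded above and $K[F]$ is bounded, we can take $C$ so large that $v\geq1+|M|$ and $v\geq2\kappa/\delta$. Then
\begin{equation*}
\kappa\frac{tv'^2}{v}\leq\frac{2\kappa\,tM'^2}{v}+\frac{2\kappa\,t(K[F]')^2}{v}\leq F,\qquad\LL v=t^\theta a+F.
\end{equation*}
By \eqref{vid}, $t^{1-\theta}v$ is an upper function, and Proposition \ref{prop1} applies.
\end{proof}

\begin{Rem}
If $a\geq0$ and the integral in \eqref{AB} is finite, then $M=K[t^\theta a]$, and both conditions in \eqref{expl} fail by Lemma \ref{kernel}. If $a\geq0$ and that integral is infinite, then $M\to+\infty$. So Theorem \ref{teo2} contains the theorems of Atkinson and Belohorec.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $m\geq\gamma$, the pairs \eqref{pair} are admissible and satisfy $\varphi(1)+h(1)\leq1+m$. Hence \eqref{Kam} implies \eqref{crit}.

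Let $m<\gamma$. By \eqref{means} we may assume that $m>1$. Put $\phi(\tau):=(1-\tau)^m$ and
\begin{equation*}
I(\eta):=\int_{1/2}^1\bigl(\phi''\eta^2-4\kappa\phi\,\eta'^2\bigr)d\tau.
\end{equation*}
Take $\eta(\tau)=(1-\tau)^{(1-m)/2}\zeta(\ln(1-\tau))$ with $0\leq\zeta\in C_c^\infty((-\infty,-\ln2))$. Then $\eta\in C_c^\infty((1/2,1))$, and a change of variable gives
\begin{equation*}
I(\eta)=\frac{(m-1)(\gamma-m)}{\gamma-1}\int\zeta^2-4\kappa\int\zeta'^2.
\end{equation*}
After dilating $\zeta$ we may suppose that $I(\eta)>0$. For positive constants $c_j$ to be chosen, define
\begin{equation*}
\rho(t):=1+\sum_{j\geq1}c_j\,\eta(2^{-j}t),\qquad a:=N[\rho^2].
\end{equation*}
The terms of the sum have disjoint supports, contained in the intervals $(2^{j-1},2^j)$. Thus $a$ is smooth, and by \eqref{chg} equation \eqref{EF} has a positive solution on $[1,\infty)$. Using \eqref{quad} and integrating by parts twice, we obtain
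\begin{equation*}
A_m(2^j)=b_j+2^{-j}\Bigl(c_j^2I(\eta)+2c_j\int_{1/2}^1\phi''\eta\,d\tau\Bigr),
\end{equation*}
where $b_j$ depends only on $c_1,\dots,c_{j-1}$. We can therefore choose the $c_j$ recursively so that $A_m(2^j)\geq j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The cases $\mu<\mu_*$ and $\mu\geq\mu_*$ are Lemmas \ref{lemA} and \ref{lemB} of the appendix.
\end{proof}

\section{The dependence on the coefficient and on the exponent}\label{sec6}

Let $\mathcal P_\gamma$ be the set of coefficients for which \eqref{EF} is not oscillatory.

\begin{Cor}\label{cor3}
The set $\mathcal P_\gamma$ is a convex cone. If $a\in\mathcal P_\gamma$ and $\tilde a\leq a$ for large $t$, then $\tilde a\in\mathcal P_\gamma$. If $1<\gamma<\gamma'$ or $0<\gamma'<\gamma<1$, then $\mathcal P_\gamma\subsetneq\mathcal P_{\gamma'}$.
\end{Cor}

\begin{proof}
The first two assertions follow from \eqref{conc} and Proposition \ref{prop1}. Passing from $\gamma$ to $\gamma'$ preserves $\eps$ and decreases $\kappa$, so it preserves upper functions. The inclusion is strict because, for $\lambda=0$, the threshold of Corollary \ref{cor2} is $\mu_*=\sqrt2\,\kappa$.
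\end{proof}

In particular, a sum of two non-oscillatory coefficients is non-oscillatory. The coefficient $1/(4t^2)$ shows that this is false for the linear equation. Moreover, in contrast with Atkinson's theorem, no necessary and sufficient condition for general coefficients can be independent of $\gamma\in(1,\infty)$.

Our last result shows that periodicity cannot be weakened to almost periodicity in the theorem of Butler \cite{B76} recalled in the introduction.

\begin{Cor}\label{cor4}
The almost periodic function of mean value zero
\begin{equation*}
a(t)=-\sum_{j\geq1}j^{-3/2}\sin(t/j)
\end{equation*}
belongs to $\mathcal P_\gamma$ for every $\gamma\neq1$.
\end{Cor}

\begin{proof}
Let $H(t):=-\int_0^ta$ and $f(s):=s^{-1/2}(1-\cos(1/s))$. Since $f$ has the decreasing integrable majorant $\min\{2s^{-1/2},s^{-5/2}/2\}$, dominated convergence gives
\begin{equation*}
\frac{H(t)}{\sqrt t}=\frac1t\sum_{j\geq1}f(j/t)\longrightarrow b:=\int_0^\infty f(s)\,ds>0.
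\end{equation*}
For $\delta\in(0,1)$ put
\begin{equation*}
w(t):=\eps\int_0^t\bigl((1+\eps\delta)b\sqrt s-H(s)\bigr)ds.
\end{equation*}
Then $w'\sim\delta b\sqrt t$ and $w\sim\frac23\delta b\,t^{3/2}$, so that
\begin{equation*}
N[w]-a=\frac{b}{2\sqrt t}\bigl(1+\eps\delta-3\kappa\delta+o(1)\bigr).
\end{equation*}
For small $\delta$, $w$ is an upper function on some half-line, and Proposition \ref{prop1} applies.
\end{proof}

\section{Appendix: Two auxiliary lemmas}\label{sec7}

Throughout this section $a(t)=t^\lambda\cos t-\mu t^{\lambda-1}$ with $\lambda>-\theta$. We write
\begin{equation*}
\beta:=\lambda+1>0,\qquad P:=\beta(\kappa\beta-\eps\lambda)=\frac{(\lambda+1)(\lambda+\gamma)}{|\gamma-1|}>0,
\end{equation*}
so that $\mu_*^2=2\kappa P$.

\begin{Lem}\label{lemA}
If $\mu<\mu_*$, then \eqref{EF} is oscillatory.
\end{Lem}

\begin{proof}
Fix $c>0$ with $2\mu<c<2\mu_*$, and let $k:=2\kappa\beta-\eps\lambda>0$. Let $p$ be a $2\pi$-periodic function with
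\begin{equation*}
4\kappa p'=4\kappa^2\beta^2+\frac{c^2}2-(2\eps\kappa\beta+c\sin t)^2.
\end{equation*}
It exists because the right-hand side has mean zero. Put
\begin{equation*}
\varphi:=t^{-\lambda}+c\,t^{-\lambda-1}\cos t,\qquad h:=k\,t^{-\lambda-1}+t^{-\lambda-2}p(t).
\end{equation*}
Then
\begin{align*}
\varphi'-\eps h&=-t^{-\lambda-1}\bigl(2\eps\kappa\beta+c\sin t+O(1/t)\bigr),\\
-h'&=t^{-\lambda-2}\bigl(\beta k-p'+O(1/t)\bigr).
\end{align*}
Since $4\kappa\beta k-4\kappa^2\beta^2=4\kappa P=2\mu_*^2$, we get
\begin{equation*}
-4\kappa\varphi h'-(\varphi'-\eps h)^2=t^{-2\lambda-2}\Bigl(2\mu_*^2-\frac{c^2}2+O(1/t)\Bigr).
\end{equation*}
Hence there is $r$ such that $\varphi>0$, $h>0$, $h'<0$ and \eqref{adm} hold on $[r,\infty)$.

Let $m:=\max\{2,\gamma\}$. For $T>r$, keep the pair unchanged on $[r,T]$ and continue it for $t\geq T$ by
\begin{equation*}
\varphi_T(t):=\varphi(T)\Bigl(1-\frac{t-T}{L}\Bigr)_+^m,\qquad h_T:=-\varphi_T',\qquad L:=\frac{m\varphi(T)}{h(T)}=O(T).
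\end{equation*}
The choice of $L$ makes the resulting pair $(\varphi_T,h_T)$ continuous at $T$, and it is admissible on $[r,\infty)$ by Remark \ref{rem1}. By the second mean value theorem,
\begin{equation*}
\Bigl|\int_T^\infty a\varphi_T\,dt\Bigr|\leq\varphi(T)\max_{T\leq s\leq T+L}\Bigl|\int_T^sa\,dt\Bigr|=O(1).
\end{equation*}
On $[r,T]$ we have $a\varphi=\cos t+(c\cos^2t-\mu)/t+O(t^{-2})$. Therefore
\begin{equation*}
\int_r^\infty a\varphi_T\,dt=\Bigl(\frac c2-\mu\Bigr)\ln T+O(1)\longrightarrow+\infty,
\end{equation*}
while $\varphi_T(r)$ and $h_T(r)$ do not depend on $T$. By Lemma \ref{basic}, no solution is positive on $[r,\infty)$. Proposition \ref{prop1} concludes the proof.
\end{proof}

\begin{Lem}\label{lemB}
If $\mu\geq\mu_*$, then \eqref{EF} is not oscillatory.
\end{Lem}

\begin{proof}
The function $U\mapsto PU+\kappa/(2U)$ attains its minimum over $U>0$ at $U_*:=\sqrt{\kappa/(2P)}$, and the minimum is $\mu_*$. Let
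\begin{equation*}
b:=2\kappa\beta-\eps(2\beta-1)=\frac{2\lambda+1+\gamma}{|\gamma-1|}>0,
\end{equation*}
and fix $0<\sigma<\min\{1,b\}$. Put $U:=U_*+t^{-\sigma}$, $W:=t^\beta U$ and
\begin{equation*}
f_1:=2\lambda t^{\lambda-1}-2\eps\kappa t^\lambda\frac{W'}W,\qquad f_2:=\frac{\kappa t^{2\lambda}}{2W}.
\end{equation*}
Then $f_i^{(j)}=O(t^{\lambda-1-j})$ for $j=0,1,2$. Consider
\begin{equation*}
w:=W-\eps t^\lambda\cos t+\eps\Bigl(f_1\sin t+\frac{f_2}4\cos2t\Bigr).
\end{equation*}
We have $w=W(1+O(1/t))$, so $w>0$ for large $t$. Moreover,
\begin{align*}
\eps w''&=\eps W''+t^\lambda\cos t+(2\lambda t^{\lambda-1}-f_1)\sin t-f_2\cos2t+O(t^{\lambda-2}),\\
\frac{w'^2}w&=\frac{(W'+\eps t^\lambda\sin t)^2}{W}+O(t^{\lambda-2}).
\end{align*}
By the choice of $f_1$ and $f_2$, the trigonometric terms cancel in $N[w]-a$, leaving
\begin{equation*}
N[w]-a=\eps W''-\kappa\frac{W'^2+t^{2\lambda}/2}{W}+\mu t^{\lambda-1}+O(t^{\lambda-2}).
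\end{equation*}
With $D:=t\,\frac d{dt}$, this becomes
\begin{align*}
t^{1-\lambda}\bigl(N[w]-a\bigr)&=\mu-PU-\frac\kappa{2U}+\eps D^2U-b\,DU-\kappa\frac{(DU)^2}U+O(1/t)\\
&=\mu-\mu_*+\sigma(b+\eps\sigma)t^{-\sigma}+O\bigl(t^{-2\sigma}+t^{-1}\bigr).
\end{align*}
The last expression is positive for large $t$. Thus $w$ is an upper function on a half-line, and Proposition \ref{prop1} applies.
\end{proof}

\end{document}
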